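\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\hr}{^{\mathrm H}}
\newcommand{\prob}[1]{\mathrm{P}\left(#1\right)}
\newcommand{\Pall}{P_{\mathrm{all}}}
\newcommand{\Pdf}{P_{\mathrm{DF}}}
\newcommand{\Plin}{P_{\mathrm{lin}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the Maximal Diversity Order of Spatial Multiplexing with Transmit Antenna Selection in Arbitrary Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jald\'en and Ottersten proved that if $L$ out of $N_T$ transmit antennas are selected in an $N_R\times N_T$ i.i.d.~Rayleigh fading channel, then zero forcing receivers, with or without ordered decision feedback, have diversity order at most $(N_T-L+1)(N_R-L+1)$. We show that for $L\ge2$ this bound holds for every i.i.d.~fading distribution. It follows from a lower bound on the outage probability which is valid at every signal to noise ratio, and whose constant depends only on the numbers of antennas. The bound also covers minimum mean square error receivers with optimal ordering, above a threshold on the rate. Conversely, the diversity bound is attained by every bounded density, and by every density in $L^p$ with finite moments when $p\ge\max(N_T,N_R)/(L-1)$. This range of $p$ is optimal.
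\end{abstract}

\section{Introduction}

Antenna selection lets a multiple input-multiple output (MIMO) link draw diversity from many antennas while using few RF chains. It is of particular interest together with spatial multiplexing and simple receivers, which by themselves offer little diversity.

Zhang et al.~\cite{ZDZ} studied the transmission of $L$ independent streams from $L$ out of $N_T$ antennas to $N_R$ receive antennas in i.i.d.~Rayleigh fading. They showed that the diversity order
$$
M_L\triangleq(N_T-L+1)(N_R-L+1)
$$
is achievable, and that it is optimal for $L=2$. Jald\'en and Ottersten~\cite{JO} proved optimality for all $L$, for the zero forcing (ZF) receiver and the optimally ordered ZF decision feedback (ZF-DF) receiver. They noted that the minimum mean square error (MMSE) and fixed order MMSE-DF receivers are then covered as well. Later work, still for Rayleigh fading, treated detection ordering without selection~\cite{JVL} and selection with optimal decoding~\cite{JV}. For other fading models, the diversity-multiplexing tradeoff of the full MIMO channel has been studied for specific families of densities~\cite{ZMMW,OPF}.

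The proof in~\cite{JO} needs eigenvectors which are Haar distributed and independent of the eigenvalues, together with the Wishart eigenvalue asymptotics. It does not show whether a more favorable fading law can beat $M_L$. With one stream this does happen: in Nakagami-$m$ fading the diversity order is $mN_TN_R$, which can be arbitrarily large. Herein, we prove that with two or more streams it never happens. No density, symmetry or moment is assumed, and the outage bound is uniform over all fading laws of a given spread. We also extend the diversity bound to correlated channels, and find the exact integrability of the fading density which guarantees that $M_L$ is attained.

Section~\ref{sec:problem} fixes the model and the notation. The main result, Theorem~\ref{th:main}, is proved in Section~\ref{sec:upper}, and its tightness is the subject of Section~\ref{sec:tight}.

\section{Problem Statement}\label{sec:problem}

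\subsection{System Model}

Let $\m H=[\m h_1\ \cdots\ \m h_{N_T}]\in\C^{N_R\times N_T}$ be a random block fading channel. Throughout, $2\le L\le\min(N_T,N_R)$ and
$$
r\triangleq L-1,\qquad\text{so that}\qquad M_L=(N_T-r)(N_R-r).
$$
Let $U_1,\dots,U_{N_U}$, where $N_U=\binom{N_T}{L}$, be the $L$-element subsets of $\{1,\dots,N_T\}$, and let $\m H_j$ consist of the columns indexed by $U_j$. When $U_j$ is selected, the received block is
$$
\m y=\sqrt{\frac{\rho_0}{L}}\,\m H_j\m s+\m n ,
$$
where $\m s$ holds $L$ independently coded streams of unit power and $\m n$ is white complex Gaussian noise of unit variance.

Suppose that the streams in a set $U$ have not yet been decoded. The post-processing signal to noise ratio (SNR) of stream $k\in U$ is
\begin{equation}\label{eq:snr}
\rho_k(U)=\min\Big\{\frac{\rho_0}{L}\|\m H\m x\|^2+\theta(\|\m x\|^2-1)\;:\;x_k=1,\ \operatorname{supp}\m x\subset U\Big\},
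\end{equation}
with $\theta=0$ for ZF and $\theta=1$ for MMSE. This agrees with the usual expression $1/[(\frac{\rho_0}{L}\m H_U\hr\m H_U+\theta\m I)^{-1}]_{kk}-\theta$ whenever the inverse exists, and it remains meaningful for singular channels. As in~\cite{JO}, put $\bar\rho^{(j)}\triangleq\max_{k\in U_j}\rho_k(U_j)$.

Fix a threshold $\gamma>0$. The linear receiver is in outage if $\rho_k(U_j)\le\gamma$ for some $k\in U_j$. The DF receiver with order $k_1,\dots,k_L$ is in outage if $\rho_{k_i}(\{k_i,\dots,k_L\})\le\gamma$ for some $i$, and the optimally ordered DF receiver is in outage if this happens for every order.

\subsection{Problem statement}

A selection policy is a measurable rule $j=\varphi(\m H)$, which may also depend on $\rho_0$ and $\gamma$. Given a policy, let $\Plin$ and $\Pdf$ be the outage probabilities of the linear and the optimally ordered DF receivers, and let $\Pall\triangleq\mathrm P(\bar\rho^{(j)}\le\gamma)$. Since $\rho_k(U)$ cannot increase when $U$ is enlarged,
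$$
\Pall\le\Pdf\le\Plin .
$$
The diversity order of a receiver with outage probability $P$ is the limit of $\ln P/\ln\rho_0^{-1}$ as $\rho_0\to\infty$. The theorem of~\cite{JO} states that for ZF processing, i.i.d.~Rayleigh fading and any policy,
\begin{equation}\label{eq:JO}
\bar d^{(j)}\triangleq\limsup_{\rho_0\to\infty}\frac{\ln\Pall}{\ln\rho_0^{-1}}\le M_L .
\end{equation}
Our aim is to prove~\eqref{eq:JO} with no assumption on the common law of the entries, and to determine when $M_L$ is attained.

\section{Proof of the Upper Bound}\label{sec:upper}

In what follows, $c$ and $C$ are positive constants which may change from line to line, $\sigma_L$ is the $L$th largest singular value, and $|E|$ is the Lebesgue measure of $E$. We use two facts from linear algebra. First, the signed $r\times r$ minors of an $r\times L$ matrix form a vector in its kernel. Second, a matrix with $n$ rows whose leading $r\times r$ block $\m A$ is invertible can be written uniquely as
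\begin{equation}\label{eq:chart}
\m X=\begin{bmatrix}\m A&\m B\\ \m W\m A&\m W\m B+\m Z\end{bmatrix},
\qquad\text{and}\qquad
d\m X=|\det\m A|^{2(n-r)}\,d\m A\,d\m B\,d\m W\,d\m Z .
\end{equation}

We can now state the main result.

\begin{theorem}\label{th:main}
There are $c>0$ and $\gamma_0>0$, depending only on $N_T$, $N_R$ and $L$, with the following property. Let the entries of $\m H$ be i.i.d.~with an arbitrary law $\mu$ on $\C$, and let $R>0$ be such that some closed disc of radius $R$ has probability at least $1/2$. Then, for every policy and every $\rho_0>0$,
\begin{equation}\label{eq:main}
\prob{\bar\rho^{(j)}\le\gamma}\ \ge\ c\,\min\Big\{1,\frac{\gamma}{R^2\rho_0}\Big\}^{M_L}.
\end{equation}
This holds for ZF with any $\gamma>0$ and for MMSE with any $\gamma\ge\gamma_0$. In particular, $\bar d^{(j)}\le(N_T-L+1)(N_R-L+1)$ for every $\mu$.
\end{theorem}

Every law admits such an $R$. If the variance is at most one, then $R=\sqrt2$ will do, whatever the mean.

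The eigenvalue asymptotics of~\cite{JO} are replaced by the following lemma. Its proof uses the convexity argument by which complete bipartite subgraphs are counted~\cite{KST}.

\begin{lemma}\label{lem:collision}
Let $\m y_1,\dots,\m y_n$ be i.i.d.~random vectors in $\C^N$ of norm at most $B$, and let $1\le r<\min(n,N)$. Let $\mathcal G$ be an event, determined by $\m y_1,\dots,\m y_r$, on which these $r$ vectors are linearly independent. Then, for $0<\eta\le1$, with probability at least
$$
c\,\prob{\mathcal G}^{n-r+1}\eta^{2(n-r)(N-r)},
$$
the event $\mathcal G$ occurs and every $\m y_i$ is within distance $B\eta$ of $\operatorname{span}(\m y_1,\dots,\m y_r)$. Here $c$ depends only on $n$, $N$ and $r$.
\end{lemma}

\noindent\emph{Proof:} Condition on $\m y_1,\dots,\m y_{r-1}$. Let $G$ be the set of values of $\m y_r$ for which $\mathcal G$ occurs, and let $q=\prob{\m y_r\in G}$. Assume $q>0$. The orthogonal complement of $\m y_1,\dots,\m y_{r-1}$ can then be identified with $\C^{N-r+1}$, and the projection $\m w$ of any $\m y\in G$ onto it is nonzero.

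Partition the closed unit polydisc of $\C^{N-r}$ into at most $C\eta^{-2(N-r)}$ Borel cells of diameter at most $\eta$. Give $\m y\in G$ a label with two parts: the first index $l$ which maximizes $|w_l|$, and the cell containing the other coordinates of $\m w/w_l$. The number of labels is $J\le C\eta^{-2(N-r)}$. If $\m y$ and $\m y'$ have the same label and norm at most $B$, then
$$
\|\m w'-(w_l'/w_l)\m w\|\le|w'_l|\eta\le B\eta ,
$$
so $\m y'$ is within $B\eta$ of $\operatorname{span}(\m y_1,\dots,\m y_{r-1},\m y)$.

It therefore suffices that $\m y_r,\dots,\m y_n$ all lie in $G$ and share a label. If the labels have probabilities $q_1,\dots,q_J$, this has probability
$$
\sum_{i=1}^J q_i^{\,n-r+1}\ \ge\ \frac{q^{\,n-r+1}}{J^{\,n-r}}
$$
by convexity. Averaging over $\m y_1,\dots,\m y_{r-1}$ and applying Jensen's inequality proves the lemma. \hfill$\blacksquare$

\medskip
The lemma makes $\m H$ close to a matrix of rank $r$. This alone does not put \emph{all} streams in outage, since the approximate null vectors may have small entries. To control these entries uniformly in $\mu$, we first pass to a scale at which $\mu$ is not concentrated, which is a standard device in geometric measure theory.

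\medskip
\noindent\emph{Proof of Theorem~\ref{th:main}:} Replacing $\m H$ by $\m H/R$ and $\rho_0$ by $R^2\rho_0$, we may assume $R=1$. All constants in this proof depend only on $N_T$, $N_R$ and $L$. We will find $K\ge1$ such that, for every $0<\epsilon\le1$, the following event has probability at least $c\,\epsilon^{2M_L}$:
\begin{equation}\label{eq:event}
\begin{gathered}
\text{for every $j$ and every $k\in U_j$ there is an $\m x$ supported in $U_j$ with}\\
x_k=1,\qquad\|\m x\|\le K,\qquad\|\m H\m x\|\le K\epsilon .
\end{gathered}
\end{equation}
This suffices. Take $\epsilon^2=\min\{1,\gamma/(K^2\rho_0)\}$. By~\eqref{eq:snr}, on the event~\eqref{eq:event} every $\rho_k(U_j)$ is at most $\gamma/2+\theta K^2$, which gives~\eqref{eq:main} with $\gamma_0=2K^2$.

\emph{Step 1: Choice of scale.} Put $a=2M_L/(N_TN_R)$, let $D(z,\delta)$ be the closed disc with center $z$ and radius $\delta$, and let
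$$
\Phi=\sup\{\mu(D(z,\delta))\,\delta^{-a}\;:\;z\in\C,\ \epsilon\le\delta\le1\}.
$$
Then $1/2\le\Phi<\infty$. Choose a disc $D=D(z,\delta)$ with $\epsilon\le\delta\le1$ and $\mu(D)\ge\Phi\delta^a/2$. All entries of $\m H$ lie in $D$ with probability at least
$$
(\delta^a/4)^{N_TN_R}=c\,\delta^{2M_L}.
$$
From now on we condition on this event. With $\eta\triangleq\epsilon/\delta$, it remains to show that~\eqref{eq:event} has conditional probability at least $c\,\eta^{2M_L}$.

Write $h_{il}=z+\delta g_{il}$. The $g_{il}$ are i.i.d.~with $|g_{il}|\le1$, and the definition of $\Phi$ gives
\begin{equation}\label{eq:spread}
\prob{|g_{il}-w|\le t}\le\frac{\Phi(t\delta)^a}{\Phi\delta^a/2}=2t^a
\qquad\text{for all $w\in\C$ and $\eta\le t\le1$.}
\end{equation}
Fix $t=\big(4r\binom{N_T}{r}\big)^{-1/a}$. If $\eta>t$, take for $\m x$ the difference $\m e_k-\m e_l$ of two natural basis vectors, where $l\in U_j\setminus\{k\}$. Then $\|\m H\m x\|\le2\sqrt{N_R}\,\delta\le2\sqrt{N_R}\,\epsilon/t$, so~\eqref{eq:event} holds surely once $K$ is large enough. We may thus assume $\eta\le t$, so that~\eqref{eq:spread} applies to this $t$.

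\emph{Step 2: Null vectors of the first $r$ rows.} Put
$$
\alpha=\frac{z}{\max(|z|,\delta)},\qquad\beta=\frac{\delta}{\max(|z|,\delta)} .
$$
Then $|\alpha|\le1$ and $0<\beta\le1$, and $|\alpha|=1$ whenever $\beta<1$. Let $\m V\in\C^{r\times N_T}$ have entries
$$
v_{1l}=\alpha+\beta g_{1l},\qquad v_{il}=g_{il}-g_{1l}\quad(2\le i\le r).
$$
These have modulus at most $2$. The matrix $\m V$ arises from the first $r$ rows of $\m H$ by invertible row operations, so it has the same kernel. Let $\mathcal G$ be the event that every $r\times r$ minor of $\m V$ has modulus at least $t^r/2$. We claim that $\prob{\mathcal G}\ge1/2$.

Fix columns $l_1<\dots<l_r$, and let $\Delta_i$ be the minor with rows $1,\dots,i$ and columns $l_1,\dots,l_i$. If $\beta\le1/2$, then $|\Delta_1|\ge1/2$. If $\beta>1/2$, then $|\Delta_1|<t/2$ implies $|g_{1l_1}+\alpha/\beta|\le t$. In both cases $\prob{|\Delta_1|<t/2}\le2t^a$. For $i\ge2$ we have $\Delta_i=g_{il_i}\Delta_{i-1}+b_i$, where neither $\Delta_{i-1}$ nor $b_i$ involves $g_{il_i}$. Conditioning on the other entries and using~\eqref{eq:spread} gives
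$$
\prob{|\Delta_i|<t|\Delta_{i-1}|}\le2t^a .
$$
Over all choices of columns there are $r\binom{N_T}{r}$ such exceptional events, of total probability at most $1/2$. Outside them $\mathcal G$ holds, which proves the claim.

Suppose that $\mathcal G$ occurs, and fix $j$ and $k\in U_j$. Form the kernel vector of signed minors of the columns $U_j$ of $\m V$, and divide it by its $k$th entry. By Hadamard's inequality, we obtain an $\m x$ supported in $U_j$ with
\begin{equation}\label{eq:null}
\m V\m x=\m 0,\qquad x_k=1,\qquad\|\m x\|\le K_1\triangleq2\sqrt L\,(2\sqrt r/t)^r .
\end{equation}

\emph{Step 3: The remaining rows.} The row vectors
$$
\m y_i=(\alpha+\beta g_{i1},\ g_{i2}-g_{i1},\ \dots,\ g_{iN_T}-g_{i1}),\qquad1\le i\le N_R,
$$
are i.i.d.~and have norm at most $2\sqrt{N_T}$. For $\m x\in\C^{N_T}$ let $\tilde{\m x}=(\beta^{-1}\sum_lx_l,\ x_2,\dots,x_{N_T})^{\mathrm T}$. Since $\delta\alpha/\beta=z$,
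\begin{equation}\label{eq:identity}
[\m H\m x]_i=\delta\,\m y_i\tilde{\m x}.
\end{equation}
The map $\m x\mapsto\tilde{\m x}$ is a linear bijection. Hence $\m y_1,\dots,\m y_r$ determine the first $r$ rows of $\m H$, and they are linearly independent on $\mathcal G$. By Lemma~\ref{lem:collision}, with probability at least $c\,\eta^{2M_L}$ the event $\mathcal G$ occurs and every $\m y_i$ is within $2\sqrt{N_T}\,\eta$ of $\operatorname{span}(\m y_1,\dots,\m y_r)$.

Assume that this happens, and take $\m x$ as in~\eqref{eq:null}. If $\beta=1$, then $|\tilde x_1|\le\sqrt{N_T}\|\m x\|$. If $\beta<1$, then $|\alpha|=1$, and the first equation of $\m V\m x=\m0$ gives $|\tilde x_1|=|\sum_lg_{1l}x_l|\le\sqrt{N_T}\|\m x\|$. In both cases $\|\tilde{\m x}\|\le2\sqrt{N_T}K_1$. By~\eqref{eq:identity}, $\m y_i\tilde{\m x}=0$ for $i\le r$. Therefore, for every $i$,
$$
|[\m H\m x]_i|\le\delta\cdot2\sqrt{N_T}\,\eta\cdot2\sqrt{N_T}K_1=4N_TK_1\epsilon .
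$$
Thus~\eqref{eq:event} holds with $K=4N_T\sqrt{N_R}\,K_1$, which is also large enough for Step 1. \hfill$\blacksquare$

\medskip
The hypotheses of Theorem~\ref{th:main} cannot simply be dropped. The case $L=1$ was discussed in the introduction. A fixed invertible matrix has independent entries, a Haar unitary matrix has identically distributed entries, and neither is in outage at high SNR.

A restriction on $\gamma$ is also necessary for the ordered MMSE-DF receiver, even in Rayleigh fading. Select the $L$ strongest columns and decode them in order of decreasing norm. With $u_k=\rho_0\|\m h_k\|^2/L$, stream $k$ then has SNR at least $u_k/(1+ru_k)$. If $\gamma<1/r$, an outage thus requires $N_T-r$ columns with $\|\m h_k\|^2=O(\rho_0^{-1})$. The diversity order is then at least $(N_T-r)N_R>M_L$. The dependence of MMSE diversity on the rate is known in other settings~\cite{MN}.

If the constants may depend on the law, then independence is needed at only one end of the link.

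\begin{theorem}\label{th:corr}
For ZF with any $\gamma>0$, and for MMSE with $\gamma$ above a threshold depending on the law, the following bounds hold for every policy and all large $\rho_0$. The constant $c>0$ may depend on the law and on $\gamma$.
\begin{enumerate}
\item[(a)] If the rows of $\m H$ are i.i.d.~with an arbitrary law, then $\Pdf\ge c\rho_0^{-M_L}$.
\item[(b)] If the columns are i.i.d.~with an arbitrary law, then $\Plin\ge c\rho_0^{-M_L}$.
\item[(c)] If the columns are i.i.d.~with a law that is not singular with respect to Lebesgue measure, then $\Pall\ge c\rho_0^{-M_L}$.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof:} In each case $\epsilon^2$ will be a small multiple of $\rho_0^{-1}$. In (a) and (b) we condition on all rows, respectively all columns, having norm at most some large $B$. This preserves the i.i.d.~property and costs a constant factor.

(a) Call a matrix with $N_T$ columns \emph{$K$-regular} if every $U_j$ contains the support of a nonzero kernel vector whose nonzero entries have moduli in $[1,K]$. Every matrix of rank at most $r$ is $K$-regular for all large $K$.

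Suppose that the first $r$ rows are linearly independent with positive probability. For large $K$, the event $\mathcal G$ that they are linearly independent and form a $K$-regular matrix also has positive probability. By Lemma~\ref{lem:collision}, with probability at least $c\,\epsilon^{2M_L}$ every $U_j$ contains the support of a nonzero $\m x$, with nonzero entries of modulus in $[1,K]$, such that $\|\m H\m x\|\le C\epsilon$. In the opposite case, any $r$ rows are almost surely dependent. Then $\m H$ has rank below $r$ and is itself $K$-regular with positive probability for large $K$, so the same conclusion holds.

For any detection order, let $k$ be the first stream in $\operatorname{supp}\m x$ to be decoded. At that stage $\m x/x_k$ is admissible in~\eqref{eq:snr}. The SNR is therefore at most $C\rho_0\epsilon^2+\theta LK^2$, which proves (a).

(b) If $r$ columns are almost surely dependent, then $\sigma_L(\m H)=0$. Otherwise, Lemma~\ref{lem:collision} applied to the columns gives $\sigma_L(\m H)\le C\epsilon$ with probability at least $c\,\epsilon^{2M_L}$. In that event every $U_j$ supports an $\m x$ whose largest entry is $x_k=1$ and for which $\|\m H\m x\|\le C\epsilon$. Hence $\rho_k(U_j)\le C\rho_0\epsilon^2+\theta r$.

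(c) Let $F$ be the density of the absolutely continuous part of the law. Write $\m H$ as in~\eqref{eq:chart}, and let $\m a_1,\dots,\m a_{N_T}$ be the columns of $[\m A\ \m B]$. Let $\mathcal K$ be the set of $[\m A\ \m B]$ whose $r\times r$ minors all have moduli in $[\kappa,1/\kappa]$. If $[\m A\ \m B]\in\mathcal K$ and the columns of $\m Z$ have norm at most $\epsilon$, then the kernel vectors of $[\m A\ \m B]$ give~\eqref{eq:event}, with $K$ depending on $\kappa$. Let $P_\epsilon$ be the probability of this event.

Apply Lebesgue's differentiation theorem to $F$ in its last $N_R-r$ variables. Since $\m W\mapsto\m W\m a$ is linear and onto for $\m a\ne\m0$, the theorem applies at $(\m a,\m W\m a)$ for almost all $(\m a,\m W)$. Fatou's lemma then gives
$$
\liminf_{\epsilon\to0}\epsilon^{-2M_L}P_\epsilon\ge c\int\!\!\int_{\mathcal K}|\det\m A|^{2(N_R-r)}\prod_{l=1}^{N_T}F(\m a_l,\m W\m a_l)\,d\m A\,d\m B\,d\m W .
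$$
By Fubini's theorem, $\int F(\m a,\m W\m a)\,d\m a>0$ for a set of $\m W$ of positive measure. As $\kappa\to0$, the sets $\mathcal K$ exhaust almost all $[\m A\ \m B]$. The right hand side is therefore positive for small $\kappa$. \hfill$\blacksquare$

\medskip
Multiplying $\m H$ from the left by a fixed matrix only changes the constants in the bounds on $\|\m H\m x\|$. Part (a) therefore covers every Kronecker model $\m R_R^{1/2}\m H_0\m R_T^{1/2}$ in which $\m H_0$ has i.i.d.~entries of any law.

\section{Proof of Tightness}\label{sec:tight}

Let $N_+=\max(N_T,N_R)$ and $N_-=\min(N_T,N_R)$, and for $s>0$ put
$$
M(s)\triangleq\min\{M_L,\ sN_+(N_--L+1)\}.
$$
Note that $M(1-1/p)=M_L$ if and only if $p\ge N_+/(L-1)$.

\begin{theorem}\label{th:tight}
Let $1<p\le\infty$, and let the entries of $\m H$ be independent with densities in $L^p(\C)$. If $p<\infty$, assume also that all their moments are finite. Under the policy which maximizes $\sigma_L(\m H_j)$, for ZF and MMSE and any $\gamma>0$,
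\begin{equation}\label{eq:ach}
\liminf_{\rho_0\to\infty}\frac{\ln\Plin}{\ln\rho_0^{-1}}\ge M(1-1/p).
\end{equation}
If $p>N_+/(L-1)$, then moreover $\Plin\le C(\gamma/\rho_0)^{M_L}$, with $C$ depending on the densities. For every $p$ there is an i.i.d.~law satisfying the hypotheses for which no policy gives the optimally ordered ZF-DF receiver a diversity order above $M(1-1/p)$.
\end{theorem}

For $p>N_+/(L-1)$ and i.i.d.~entries, Theorem~\ref{th:main} is thus tight up to a constant factor. The proof needs a bound on the sections of a set. It is a complex version, with an unspecified constant, of the Busemann--Straus--Grinberg inequality~\cite{BS,Gr}. It is closely related to Drury's $k$-plane estimate~\cite{Dr}; see also~\cite{SW} for complex analogues. We include the short proof, which follows the classical Blaschke--Petkantschin approach.

\begin{lemma}\label{lem:sections}
Let $n>r$. For a Borel set $E\subset\C^n$ and $\m W\in\C^{(n-r)\times r}$, let $T_E(\m W)$ be the measure of $E_{\m W}=\{\m a\in\C^r:(\m a,\m W\m a)\in E\}$. Then
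$$
\int T_E(\m W)^n\,d\m W\le C|E|^r,
$$
where $C$ depends only on $n$ and $r$.
\end{lemma}

\noindent\emph{Proof:} By monotone convergence we may assume that $E$ is bounded. Fix $\m W$ with $|E_{\m W}|>0$. Let $\m a$ be uniform on $E_{\m W}$, let $\m\Sigma=\mathrm E[\m a\m a\hr]$, and let the $r$ columns of $\m A$ be independent copies of $\m a$. Expanding the determinant gives $\mathrm E|\det\m A|^2=r!\det\m\Sigma$. By Markov's inequality, at least half of $E_{\m W}$ lies in the ellipsoid $\m a\hr\m\Sigma^{-1}\m a\le2r$, so $\det\m\Sigma\ge c|E_{\m W}|$. Jensen's inequality now yields $\mathrm E|\det\m A|^{2(n-r)}\ge c|E_{\m W}|^{n-r}$. Applying~\eqref{eq:chart} to matrices with $r$ columns,
$$
|E|^r=\int\!\!\int_{(E_{\m W})^r}|\det\m A|^{2(n-r)}\,d\m A\,d\m W\ge c\int|E_{\m W}|^n\,d\m W .
$$
This proves the lemma. \hfill$\blacksquare$

\medskip
\noindent\emph{Proof of Theorem~\ref{th:tight}:}

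\emph{Step 1: Reduction to $\sigma_L(\m H)$.} Let $\m V\in\C^{N_T\times L}$ hold the $L$ leading right singular vectors of $\m H$, and let $\m V_j$ consist of its rows $U_j$. By the Cauchy--Binet formula, $|\det\m V_j|^2\ge1/N_U$ for some $j$. The singular values of $\m V_j$ are at most one, so $\sigma_L(\m V_j)^2\ge1/N_U$. Since $\m H_j\hr\m H_j\succeq\sigma_L(\m H)^2\m V_j\m V_j\hr$, the selected subset satisfies $\sigma_L(\m H_j)^2\ge\sigma_L(\m H)^2/N_U$. By~\eqref{eq:snr},
$$
\Plin\le\prob{\sigma_L(\m H)\le\epsilon},\qquad\text{where }\epsilon^2=LN_U\gamma/\rho_0 .
$$

\emph{Step 2: A maximal minor.} Put $n=N_+$, and let $\m X$ be $\m H$ or its transpose, chosen to be $n\times N_-$. It has full rank almost surely. Following~\cite{GT}, permute rows and columns so that the leading $r\times r$ block $\m A$ has the largest $|\det\m A|$ among all $r\times r$ submatrices, and write $\m X$ as in~\eqref{eq:chart}. By Cramer's rule, the entries of $\m W$ have modulus at most one.

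Each nonzero entry $\zeta$ of $\m Z$ equals $\det\m Y/\det\m A$ for an $L\times L$ submatrix $\m Y$ of $\m X$. The entries of $\m Y^{-1}$ are then at most $1/|\zeta|$ in modulus. Hence $|\zeta|\le L\sigma_L(\m Y)\le L\sigma_L(\m X)$.

There are finitely many permutations, and they preserve our hypotheses. It therefore suffices to bound $\prob{\m X\in\mathcal S}$, where $\mathcal S$ is the set of matrices~\eqref{eq:chart} in which the entries of $\m W$ are bounded by $1$ and those of $\m Z$ by $L\epsilon$.

If $p=\infty$, condition on the first $r$ rows and the first $r$ columns. Each of the other $M_L$ entries must fall in a given disc of radius $L\epsilon$. Thus $\prob{\m X\in\mathcal S}\le C\epsilon^{2M_L}$, as required.

\emph{Step 3: The case $p<\infty$.} Let $\m x_l$ be the columns of $\m X$, and let $w(\m x)=(1+\|\m x\|)^{2(n-r)}$. For Borel sets $E_1,\dots,E_{N_-}\subset\C^n$ put
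$$
\Lambda=\int_{\mathcal S}\ \prod_l\frac{1_{E_l}(\m x_l)}{w(\m x_l)}\,d\m X .
$$
By Hadamard's inequality, the Jacobian in~\eqref{eq:chart} is at most $\prod_{l\le r}w(\m x_l)$. Let $\m z_l$, for $l>r$, denote the columns of $\m Z$. Integrating over $\m A$ and $\m B$ gives
$$
\Lambda\le\int\!\!\int\prod_{l\le r}T_{E_l}(\m W)\prod_{l>r}T_{E_l-(\m0,\m z_l)}(\m W)\,d\m W\,d\m Z .
$$
Here $\m W$ ranges over a fixed bounded set and $\m Z$ over a set of measure $C\epsilon^{2M_L}$. There are $N_-\le n$ factors, so H\"older's inequality and Lemma~\ref{lem:sections} give
$$
\Lambda\le C\epsilon^{2M_L}\prod_l|E_l|^{r/n}.
$$
Trivially, also $\Lambda\le\prod_l|E_l|$. Taking a weighted geometric mean of the two bounds, we get for $0<\tau\le1$
\begin{equation}\label{eq:interp}
\Lambda\le C\epsilon^{2\tau M_L}\prod_l|E_l|^{1/q},\qquad\text{where }\ \frac1q=1-\tau\Big(1-\frac rn\Big).
\end{equation}

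Suppose that $\tau(1-r/n)<1-1/p$, so that $1<q<p$, and fix $q_1\in(q,p)$. The density $F_l$ of $\m x_l$ is in $L^p(\C^n)$ and has finite moments. By H\"older's inequality, $G_l\triangleq wF_l$ is in $L^1\cap L^{q_1}$. Hence $|\{G_l>u\}|\le C\min(u^{-1},u^{-q_1})$. Writing $F_l=w^{-1}\int_0^\infty1_{\{G_l>u\}}\,du$ and using~\eqref{eq:interp},
$$
\prob{\m X\in\mathcal S}\le C\epsilon^{2\tau M_L}\prod_l\int_0^\infty|\{G_l>u\}|^{1/q}\,du\le C\epsilon^{2\tau M_L}.
$$
If $p>n/r$, we may take $\tau=1$. Otherwise let $\tau$ increase to $(1-1/p)n/(n-r)$, so that $\tau M_L$ increases to $(1-1/p)n(N_--r)$. This proves both upper bounds on $\Plin$.

\emph{Step 4: Optimality.} For $p=\infty$ this follows from Theorem~\ref{th:main}. Now consider i.i.d.~entries with
\begin{equation}\label{eq:s}
\prob{|h_{il}|\le\epsilon}=\epsilon^{2s+o(1)}\qquad\text{as }\epsilon\to0 .
\end{equation}
Let $\epsilon^2$ be a small multiple of $\rho_0^{-1}$. Each of the following two events puts ZF-DF in outage, for every subset and every order.
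\begin{itemize}
\item All entries in the last $N_T-r$ columns have modulus at most $\epsilon$. Every $U_j$ contains such a column $k$, and we take $\m x=\m e_k$ in~\eqref{eq:snr}.
\item All entries in the last $N_R-r$ rows have modulus at most $\epsilon$, and the first $r$ rows form a $K$-regular matrix, for a fixed large $K$. We then argue as in the proof of Theorem~\ref{th:corr}(a).
\end{itemize}
These events have probabilities $\rho_0^{-sN_R(N_T-r)+o(1)}$ and $\rho_0^{-sN_T(N_R-r)+o(1)}$. The smaller of the two exponents is $sN_+(N_--r)$. Together with Theorem~\ref{th:main}, this bounds the diversity order by $M(s)$.

Finally, the density proportional to $|h|^{-2/p}(\ln|h|)^{-2}$ on $|h|\le1/2$ is in $L^p$, and it satisfies~\eqref{eq:s} with $s=1-1/p$. \hfill$\blacksquare$

\medskip
As an example, consider i.i.d.~Nakagami-$m$ fading with uniform phase, whose density is proportional to $|h|^{2m-2}e^{-m|h|^2}$. It satisfies~\eqref{eq:s} with $s=m$. It is bounded if $m\ge1$, and it lies in $L^p$ for all $p<1/(1-m)$ if $m<1$. By~\eqref{eq:ach} and Step 4, the maximal diversity order of the ZF and ZF-DF receivers is exactly $M(m)$. It equals the Rayleigh value precisely when $m\ge1-(L-1)/N_+$.

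\section{Conclusions}

For two or more streams, the diversity bound of~\cite{JO} holds for every i.i.d.~fading law, so that no such law is better than Rayleigh fading. The underlying outage bound holds at every SNR with a constant that does not depend on the law, and we have found the optimal $L^p$ condition under which the diversity bound is attained.

For dependent entries, one case is left open: decision feedback when the columns are i.i.d.~with a singular law. Here the uniform bound~\eqref{eq:main} would have a strong consequence. Let $N_T=N_R=L=3$, and draw each column uniformly from $n$ unit vectors, any three of which have a determinant of modulus at least $\Delta$. For ZF and $\rho_0=4\gamma/\Delta^2$, all streams are in outage only if the three columns coincide, so $\Pall=n^{-2}$. A bound of the form~\eqref{eq:main} would thus force $\Delta=O(1/n)$. This is the complex analogue of Heilbronn's triangle conjecture, whose real version is false~\cite{KPS,OAI}.

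\end{document}
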